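# A short proof of well-posedness for the inverse wedge problem in steady supersonic Euler flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Pu and Zhang proved that a wedge and the supersonic Euler flow past it can be recovered from the incoming flow and the wall pressure. For small BV perturbations of an oblique shock, the solutions form a uniformly Lipschitz semigroup. We give a short, self-contained proof. It uses a front-tracking scheme without Riemann solvers or generation orders, and a Lyapunov functional in which the region between two leading shocks contributes only a weighted length. Their cubic comparison with potential flow follows from the same stability estimate.

## 1. Introduction

### 1.1 The theorems

Let $U=(u,v,p,\rho)$ and $\gamma>1$. Write $(u,v)=q(\cos\theta,\sin\theta)$ and
$$w=\frac vu,\quad c^2=\frac{\gamma p}{\rho},\quad \sin\mu=\frac cq,\quad S=\log\frac p{\rho^\gamma},\quad B=\frac{q^2}2+\frac{c^2}{\gamma-1}.$$
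The steady Euler equations are
$$(\rho u,\ \rho u^2+p,\ \rho uv,\ \rho uB)_x+(\rho v,\ \rho uv,\ \rho v^2+p,\ \rho vB)_y=0.\tag{1.1}$$

Fix a *background shock* $y=s_0x$. Below it is a supersonic state $U_-$ with $u_-,v_->0$. Above it is a horizontal supersonic state $U_+=(u_+,0,p_+,\rho_+)$ with $p_+>p_-$. This is the content of hypotheses (C1)(a) and (C2)(a) of [5]. The strength of the shock is not otherwise restricted.

For $\chi_0\le0$, let $\bar U_{\chi_0}$ equal $U_-$ on $y<\chi_0$ and $U_+$ on $\chi_0<y<0$. A *datum* is a triple $(b_0,U_0,p_b)$ such that $b_0\in\mathbb R$ and, for some $\chi_0$,
$$U_0-\bar U_{\chi_0}\in (L^1\cap BV)(\mathbb R_-),\qquad p_b-p_+\in (L^1\cap BV)(\mathbb R_+).$$
Its *size* is the sum of the sup norms and total variations of these two functions. The case $b_0=\chi_0=0$ is the flow starting at the vertex. Differences of data are measured by
$$\|(b,U,p)\|_Y=|b|+\|U\|_{L^1}+\|p\|_{L^1}.$$

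An *entropy solution* consists of a Lipschitz function $b$ with $b(0)=b_0$, and a weak solution $U$ of (1.1) in $\Omega=\{x>0,\ y<b(x)\}$ that is BV for bounded $x$. We require, in the sense of traces,
$$U(0,b_0+\cdot)=U_0,\qquad p=p_b\ \text{ and }\ v=b'u\ \text{ on } y=b(x).$$
We also require $(\rho u\,a(S))_x+(\rho v\,a(S))_y\ge0$, up to the wall, for every nondecreasing $a\in C^1$.

**Theorem 1.** *There are $\varepsilon_0,C>0$, a set $\mathcal D$ of data containing every datum of size at most $\varepsilon_0$, and a global entropy solution $(b,U)$ for each datum in $\mathcal D$, with the following properties.*

*(i) We have $\sup_x \mathrm{TV}\,U(x,\cdot)<\infty$, and $U$ contains a shock $y=\chi(x)$ with $\chi(0)=b_0+\chi_0$. If the datum has size $\varepsilon\le\varepsilon_0$, then $U$ is within $C\varepsilon$ of $U_-$ below the shock and of $U_+$ above it. Moreover, $b'$ and $\chi'-s_0$ have sup norm and total variation at most $C\varepsilon$.*

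*(ii) The maps $\mathfrak S_x(b_0,U_0,p_b)=\big(b(x),\,U(x,b(x)+\cdot),\,p_b(x+\cdot)\big)$ send $\mathcal D$ into itself. They satisfy $\mathfrak S_0=\mathrm{Id}$, $\mathfrak S_{x_1}\mathfrak S_{x_2}=\mathfrak S_{x_1+x_2}$, and*
$$\|\mathfrak S_{x_1}\mathbf d_1-\mathfrak S_{x_2}\mathbf d_2\|_Y\le C\|\mathbf d_1-\mathbf d_2\|_Y+C|x_1-x_2|\qquad(\mathbf d_i\in\mathcal D,\ x_i\ge0).$$

This is Main Theorem I of [5]. The domain $\mathbb D^\varepsilon$ used there is the closure of the step data on which a Glimm functional is at most $\varepsilon$. That functional dominates the weak waves and the variation of $p_b$. Hence $\mathbb D^\varepsilon$ consists of data of size $O(\varepsilon)$, and lies in $\mathcal D$ for small $\varepsilon$.

Main Theorem II of [5] concerns flows without a leading shock. Let $\bar U=(\bar u,0,\bar p,\bar\rho)$ with $\bar u>\bar c$, and let $\mathcal P$ be the surface of states with the same $S$ and $B$ as $\bar U$. A *potential flow* is a $\mathcal P$-valued solution of
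$$(\rho u)_x+(\rho v)_y=0,\qquad v_x-u_y=0.$$

**Theorem 2.** *Let $U_0$ take values in $\mathcal P$, and let $U_0-\bar U$ and $p_b-\bar p$ belong to $L^1\cap BV$, with sufficiently small size $\varepsilon$. Then the Euler and potential inverse problems have global solutions $(b_E,U_E)$ and $(b_P,U_P)$, each the unique limit of front-tracking approximations. For all $x>0$,*
$$|b_E(x)-b_P(x)|+\|U_E(x,b_E(x)+\cdot)-U_P(x,b_P(x)+\cdot)\|_{L^1(\mathbb R_-)}\le C\varepsilon^3x.$$

### 1.2 Previous work and what is new

For a prescribed wedge, BV existence is due to Chen, Zhang and Zhu [6], and $L^1$ stability to Chen and Li [4]. Pu and Zhang [13] treated the inverse problem for potential flow. Zhang [15] proved a cubic comparison between Euler and potential flow for the Cauchy problem.

Theorems 1 and 2 are due to Chen, Pu and Zhang [5], whose proof is the only one I know. It uses accurate and simplified Riemann solvers and generation orders, as in [1]. It adapts the large-shock functional of Lewicka and Trivisa [11] to two different moving domains. It quotes the weak-wave stability estimates from Bressan, Liu and Yang [2], and the strong-shock estimates from [4, 6].

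The contribution here is a simpler proof. To my knowledge, the first two of the following devices are new.

1. **New waves are delayed (§4).** Whatever a collision produces is stored in a stationary jump, and is released at the next multiple of a step $\delta$. The number of fronts is then finite for an elementary reason. The integrated error caused by storage is $O(\delta)$, by Glimm's estimate alone. No Riemann solver, threshold, generation order or perturbation of speeds is needed.

2. **The gap between two leading shocks carries one scalar weight (§3).** We never decompose the large difference between the two solutions there into waves.

3. **The free boundary does not enter the functional.** Stream-function coordinates [14] fix the wall. Chen, Kukreja and Yuan [3] used them for a constant boundary pressure without a leading shock. We recover $b$ from a conserved integral, formula (5.2), so its stability follows from that of the flow.

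4. **One stability estimate gives both theorems.** We combine the weights of [2, 12] with the averaged-matrix method of Hu and LeFloch [9], and allow arbitrary Rankine–Hugoniot residuals. The weak-wave estimate is then short enough to prove in full, and Theorem 2 reduces to the midpoint rule.

The proof of Theorem 1 uses only calculus, basic facts about BV functions, and the textbook Mach-line and oblique-shock relations [7], which we state below.

Throughout, $C$ and $c_0$ denote positive constants depending only on $\gamma$ and the background. We write $[f]=f^r-f^l$ for a jump from left to right.

## 2. Coordinates

### 2.1 The stream function

Given $U$ on $y<0$, define $\hat U$ on $\psi<0$ by
$$\hat U(\psi(y))=U(y),\qquad \psi(y)=\int_0^y\rho u.\tag{2.1}$$

**Lemma 1.** *For functions with values near $U_\pm$ and uniformly bounded variation, the distances $\|\hat U_1-\hat U_2\|_{L^1}$ and $\|U_1-U_2\|_{L^1}$ are equivalent.*

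*Proof.* We have $h:=\sup|\psi_1-\psi_2|\le C\|U_1-U_2\|_{L^1}$. The difference $|\hat U_2(\psi_1(y))-\hat U_2(\psi_2(y))|$ is at most the variation of $\hat U_2$ within distance $h$ of $\psi_2(y)$. So its integral is at most $Ch\,\mathrm{TV}\,U_2$. The substitution $\psi=\psi_1(y)$ now gives
$$\|\hat U_1-\hat U_2\|_{L^1}\le C\|U_1-U_2\|_{L^1}+Ch.$$
The converse is the same argument with $y(\psi)=\int_0^\psi(\rho u)^{-1}$. ∎

From now on we work in the variable $\psi$ and drop the hats. We shall solve
$$W(U)_x+F(U)_\psi=0\quad(x>0,\ \psi<0),\qquad p(x,0-)=p_b(x),\tag{2.2}$$
where
$$W=\Big(\frac1{\rho u},\ u+\frac p{\rho u},\ v,\ B\Big),\qquad F=(-w,\ -pw,\ p,\ 0).$$
We return to the physical plane in §5.

A speed $s$ in these coordinates corresponds to the physical slope $y'=w+s/(\rho u)$, and
$$sW-F=(y',\ su+py',\ sv-p,\ sB).\tag{2.3}$$
Hence the Rankine–Hugoniot conditions for (2.2) and (1.1) agree.

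### 2.2 Weak waves

Both $U_\pm$ satisfy $u>c$; for $U_-$ see Lemma 2. Near such a state $DW$ is invertible. Indeed, $dW=0$ forces $dv=dS=0$, $dp=-\rho u\,du$ and $(u^2-c^2)\,du=0$.

The characteristic speeds are those of the Mach lines and the streamlines:
$$\lambda_{1,3}=\rho u\,\big(\tan(\theta\mp\mu)-w\big),\qquad \lambda_1<\lambda_2=0<\lambda_3.$$
The eigenvalue $\lambda_2$ is double, with eigenspace $dp=d\theta=0$. The other eigenvectors satisfy the Prandtl–Meyer relations
$$dS=dB=0,\qquad d\theta=\mp\frac{\cot\mu}{\rho q^2}\,dp,\qquad du+\tan(\theta\mp\mu)\,dv=0.\tag{2.4}$$

Near each background state, let $\beta$ be the background value of $\cot\mu/(\rho q^2)$, and use the coordinates
$$z_1=\tfrac12(\theta-\beta p),\qquad z_2=(S,B),\qquad z_3=\tfrac12(\theta+\beta p),$$
with norm $|z|=|z_1|+|z_2|+|z_3|$. Then $DW^{-1}DF$ is diagonal at the background. The flux $F$ depends only on $(z_1,z_3)$, and determines them. At the background we also have
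$$\partial\lambda_k/\partial z_k>0\qquad(k=1,3).\tag{2.5}$$
To see this, note that $dw+\lambda_k\,dW_1=0$ along the eigenvector, so $d\lambda_k=\rho u\,d\tan(\theta\mp\mu)$. Since $\mu$ increases with $p$ at fixed $S$ and $B$, (2.4) shows that $\theta\mp\mu$ increases with $\theta$.

Let $z,z'$ be within $O(\varepsilon)$ of one background state. Let $\overline{DW}$ and $\overline{DF}$ be the averages of the Jacobians over the segment joining them. The matrix $\overline{DW}^{-1}\overline{DF}$ annihilates the $z_2$-plane. So it has smooth eigenvalues $\lambda_i(z,z')$, with $\lambda_2=0$, and a smooth eigenvector matrix $P(z,z')=\mathrm{Id}+O(\varepsilon)$ that fixes the $z_2$-plane pointwise. Both are symmetric in $z,z'$. Put
$$\alpha(z,z')=P^{-1}(z'-z)=(\alpha_1,\alpha_2,\alpha_3),\qquad\alpha_2\in\mathbb R^2.$$
With the smooth invertible matrix $N=\overline{DW}P$, we have for every $s$
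$$F(z')-F(z)-s\big(W(z')-W(z)\big)=N(z,z')\,\big((\lambda_i-s)\alpha_i\big)_{i=1,2,3}.\tag{2.6}$$

For $k=1,3$, the implicit function theorem defines $z'=H_k(\sigma)z$ by $\alpha(z,z')=\sigma e_k$, where $e_k$ is the coordinate vector. By (2.6), this is an exact Rankine–Hugoniot jump of speed $\lambda_k(z,z')$. It satisfies
$$H_k(\sigma)z=z+\sigma e_k+O(\varepsilon|\sigma|),\qquad H_k(-\sigma)=H_k(\sigma)^{-1}.\tag{2.7}$$

### 2.3 The leading shock

Suppose gas in the state $U_a$ crosses a discontinuity with unit normal $\mathbf n$ and mass flux $j>0$, and emerges in the state $U$. Put $\xi=p/p_a$, $A_\pm=(\gamma\pm1)\xi+\gamma\mp1$ and $\mathbf u=(u,v)$. The oblique-shock relations are
$$\frac\rho{\rho_a}=\frac{A_+}{A_-},\qquad j^2=\frac{\rho_ap_aA_+}2,\qquad j=\rho_a\mathbf u_a\cdot\mathbf n=\rho\,\mathbf u\cdot\mathbf n,\qquad \mathbf u=\mathbf u_a-\frac{p-p_a}{j}\,\mathbf n.\tag{2.8}$$
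The first relation gives
$$\frac{d}{d\xi}(S-S_a)=\frac{(\gamma^2-1)(\xi-1)^2}{\xi A_+A_-}.\tag{2.9}$$
Thus $S-S_a$ has the sign of $p-p_a$ and is $O(|p-p_a|^3)$.

Put $\bar\lambda=\lambda_3(U_+)=-\lambda_1(U_+)$. Part (b) of the next lemma is the reflection inequality used in [4, 5], with a direct proof.

**Lemma 2.** *(a) We have $u_->c_-$. The background shock has speed $\bar s=-m\bar\lambda$, where $0<m<1$, and $\bar s<\lambda_1(U_-)$.*

*(b) Nearby shocks are smoothly parametrized by their upstream state together with either the downstream pressure or the downstream coordinate $z_1$. In the latter parametrization, the downstream coordinate $z_3$ satisfies, at the background,*
$$K:=\Big|\frac{\partial z_3}{\partial z_1}\Big|<\frac{1-m}{1+m}.$$

*Proof.* (a) Write $\mathbf n=(\sin\varphi,\cos\varphi)$. Since $j>0$ and $v_->v_+=0$, we have $0<\varphi<\pi/2$. Then (2.8) gives $u_->u_+>c_+>c_-$.

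The squared normal Mach number is $A_+/(2\gamma)>1$ upstream and $\nu^2:=A_-/(2\gamma\xi)<1$ downstream. Hence $-\mu_+<-\varphi<\theta_--\mu_-$. Since $s_0=-\tan\varphi$, this proves (a), with $m=\tan\varphi\cot\mu_+$. Writing $t=\tan^2\varphi$ and using $\nu=\sin\varphi/\sin\mu_+$, we also get
$$m^2=\nu^2(1+t)-t.$$

(b) Given $U_a$ and $p$, the equation $\rho_a\mathbf u_a\cdot\mathbf n=j$ determines $\varphi$ smoothly, because the $\varphi$-derivative of its left side is $\rho_-u_+\cos\varphi\ne0$ at the background. Now differentiate in $p$ at the background, with $U_a$ fixed. Set
$$\eta=(p_+-p_-)\frac{j'}j=\frac{(\gamma+1)(\xi-1)}{2A_+}=(1-\nu^2)\frac{\gamma\xi}{A_+}.$$
Since $j=\rho_+u_+\sin\varphi$, we get $\varphi'=(j'/j)(A_+/A_-)\tan\varphi$. The last relation in (2.8) then gives
$$v'=-\frac{\cos\varphi}{j}J,\qquad \theta'=\frac{v'}{u_+}=-\frac{\beta J}m,\qquad\text{where } J=1-\eta\Big(1+\frac{A_+}{A_-}t\Big)<1.$$
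Substituting for $\eta$ and $m^2$,
$$J-m^2=(1-\nu^2)\Big(\frac{\xi+\gamma-1}{A_+}+t\,\frac{\gamma+1-\xi}{A_-}\Big).$$
The first term in the bracket exceeds $1/(\gamma+1)$. The second exceeds $-1/(\gamma+1)$, because $m^2>0$ says that $t(\xi-1)/A_-<1/(\gamma+1)$.

So $m^2<J<1$. Therefore $z_1'=-\beta(J+m)/(2m)\neq0$, and
$$K=\frac{|J-m|}{J+m}<\frac{1-m}{1+m}.\qquad∎$$

We fix numbers
$$K\frac{1+m}{1-m}<a_1<a_0<a_3<1.\tag{2.10}$$
Later we choose, in this order, $a_2\in(0,a_1)$ small, $M$ large, $\kappa$ large and $\varepsilon$ small.

## 3. Stability of approximate solutions

A *configuration* is a finite list of fronts at positions $\psi_1\le\dots\le\psi_n\le0$, separating constant states. Positions may coincide; "left" and "right" refer to the order in the list. The first state is $U_-$, and the last is called the *wall state*.

One front is the *leading shock*, whose two states are related as in Lemma 2(b). Everything on its left is *upstream*, and everything on its right is *downstream*.

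The other fronts are *weak*. Each has a family $k\in\{1,2,3\}$, a jump $d=[z]\neq0$ and a *strength* $|d|$. Its *type* is its family together with its side of the leading shock. A 1- or 3-front is *compressive* if $d_k\le-|d|/2$.

An **$\varepsilon$-approximation** is a configuration $U(x)$, $x\ge0$, whose fronts move at constant speeds except at *events*. An event changes the fronts located at a single point. Several events may occur in succession at the same $x$, but there are finitely many on bounded intervals. We require:

* **(A1)** All states and speeds are within $\varepsilon$ of their background values $U_\pm$, $\lambda_k(U_\pm)$, $\bar s$. The total strength of the weak fronts is at most $\varepsilon$.
* **(A2)** Each event has an amount $I\ge0$, and $\sum I\le\varepsilon$. The event increases the total strength of each type by at most $I$. It changes the wall state and the states of the leading shock by at most $I$.

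A front of speed $s$ has *residual* $R=[F]-s[W]$. The *error* relative to a pressure $p_b$ is
$$E(x)=|p_{\rm wall}-p_b(x)|+\sum_{\text{all fronts}}|R|+\sum_{\text{noncompressive 1- and 3-fronts}}|d|^2.$$
For a weak $k$-front, (2.6) and (A1) give
$$|\lambda_k(z^l,z^r)-s|\,|d|+\sum_{i\ne k}|\alpha_i(z^l,z^r)|\le C|R|.\tag{3.1}$$

**Proposition 3.** *There is $\varepsilon_1>0$ with the following property. Let $U,V$ be $\varepsilon$-approximations, $\varepsilon\le\varepsilon_1$, with errors $E_U,E_V$ relative to $p_b,\tilde p_b$. Then for all $x\ge0$,*
$$\|U(x)-V(x)\|_{L^1}\le C\|U(0)-V(0)\|_{L^1}+C\int_0^x\big(E_U+E_V+|p_b-\tilde p_b|\big).$$

*Proof.* Write $\mathcal E$ for the last integrand. No constant below depends on $\kappa$.

**Step 1: the functional.** Merge the two lists by position, preserving the order of each. The two leading shocks, at $X_1\le X_2$, divide the half-line into an upstream zone, a *gap* and a downstream zone.

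In the two outer zones put $\alpha=\alpha(U,V)$ and $\lambda_i=\lambda_i(U,V)$. Let $\omega_i(\psi)$ be $1$ plus $\kappa$ times the total strength of the following weak fronts:

* the $k$-fronts of $U$ and $V$ with $k>i$ on the left of $\psi$, and those with $k<i$ on the right;
* if $i\ne2$ and $\alpha_i>0$, the $i$-fronts of $U$ on the right and those of $V$ on the left;
* if $i\ne2$ and $\alpha_i<0$, the $i$-fronts of $V$ on the right and those of $U$ on the left.

In the gap, define $\omega(\psi)$ in the same way, counting the downstream 1-fronts on the right and the weak fronts of all other types on the left. Set
$$\Phi=M\int_{-\infty}^{X_1}\sum_{i=1}^3a_i\omega_i|\alpha_i|\,d\psi+a_2\int_{X_1}^{X_2}\omega\,d\psi+\int_{X_2}^0\sum_{i=1}^3a_i\omega_i|\alpha_i|\,d\psi.$$
All weights lie in $[1,1+2\kappa\varepsilon]\subset[1,2]$, and $c_0\le|U-V|\le C$ in the gap. So $\Phi$ is equivalent to $\|U-V\|_{L^1}$.

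**Step 2: its evolution.** By (A2), an event multiplies $\Phi$ by at most $1+C\kappa I$. The product of all these factors is at most $e^{C\kappa\varepsilon}\le2$. Between events, $\Phi$ is continuous and piecewise affine. It therefore suffices to prove $\Phi'\le C\mathcal E$ while the merged list keeps its order.

On either side of a front of speed $s$, or at the wall with $s=0$, put
$$f_i=(\lambda_i-s)\alpha_i,\qquad g_i=(\lambda_i-s)|\alpha_i|,\qquad G=\sum_i a_i\omega_ig_i.$$
An interval whose ends have speeds $s',s''$ changes length at the rate $(\lambda_i-s')-(\lambda_i-s'')$. Since $U=V$ near $-\infty$, summing over the intervals gives
$$\Phi'=M\sum_{\rm up}[G]+\sum_{\rm down}[G]-G_{\rm wall}+\Big\{G(X_2+)-MG(X_1-)+a_2\frac d{dx}\int_{X_1}^{X_2}\omega\Big\}.\tag{3.2}$$
The sums run over the weak fronts in the outer zones.

**Step 3: a weak front.** We show that $[G]\le C|R|$, with an extra term $C|d|^2$ for a noncompressive 1- or 3-front. By symmetry, we may consider a $k$-front of $U$. Put
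$$T=\sum_{i\ne k}\big(|f_i^l|+|f_i^r|\big),\qquad T'=T+\frac{|R|}{|d|},\qquad \Pi=\begin{cases}|\alpha_k^l\alpha_k^r|,&k\ne2,\\0,&k=2.\end{cases}$$
For $i\neq k$ we have $|\lambda_i-s|\ge c_0$, so $\alpha_i^l$ and $\alpha_i^r$ are $O(T)$.

Let $k\neq2$. Apply the mean value theorem to $\lambda_k(U^l,V)-\lambda_k(U^l,U^r)$ and to $\lambda_k(U^r,V)-\lambda_k(U^r,U^l)$. By (2.5), the symmetry of $\lambda_k$ and (3.1),
$$\lambda_k^l-s=h^l\alpha_k^r+O(T'),\qquad\lambda_k^r-s=h^r\alpha_k^l+O(T'),\qquad c_0\le h^l,h^r\le C.\tag{3.3}$$
For $k=2$, (3.1) gives $|s|\le C|R|/|d|$. In all cases, therefore, $|f^l|\le C(\Pi+T')$.

Now apply (2.6) to the pair $(U,V)$. Across the front its left side changes by $-R$, and $N$ changes by $O(|d|)$. Hence
$$|[f]|\le C|d|\,|f^l|+C|R|\le C|d|(\Pi+T').\tag{3.4}$$
We use the product rule $[\omega g]=\langle\omega\rangle[g]+[\omega]\langle g\rangle$, where $\langle\cdot\rangle$ is the mean of the two sides.

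*The terms $i\ne k$.* Here $g_i=\pm|f_i|$, with the sign of $i-k$. We claim that
$$[\omega_ig_i]\le3|[f_i]|-\tfrac12\kappa|d|\big(|f_i^l|+|f_i^r|\big).$$
If $i=2$ or $\alpha_i^l\alpha_i^r>0$, then $[\omega_i]=\mp\kappa|d|$, and the product rule gives the claim. Otherwise $|f_i^l|+|f_i^r|=|[f_i]|$, and the claim follows from $\omega_i\le2$ and $\kappa|d|\le1$. Thus
$$\sum_{i\ne k}a_i[\omega_ig_i]\le C|d|(\Pi+T')-c_0\kappa|d|\,T.\tag{3.5}$$

*The term $i=k$.* There are three cases.

(a) If $k=2$, then $\omega_2$ does not jump, so $[\omega_2g_2]\le C|s||d|\le C|R|$.

(b) If $k\neq2$ and $\alpha_k^l\alpha_k^r>0$, then $|[g_k]|=|[f_k]|$ and $[\omega_k]=-\kappa|d|\operatorname{sgn}\alpha_k$. By (3.3), $\langle g_k\rangle\operatorname{sgn}\alpha_k\ge c_0\Pi-C\varepsilon T'$. Since $\kappa\varepsilon\le1$,
$$[\omega_kg_k]\le C|d|(\Pi+T')-c_0\kappa|d|\,\Pi.$$

(c) Let $k\ne2$ and $\alpha_k^l\alpha_k^r\le0$. Since $[\alpha_k]=-d_k+O(\varepsilon|d|)$, both $\alpha_k^l$ and $\alpha_k^r$ are $O(|d|)$. By (3.3),
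$$[\omega_kg_k]=\big(\omega_k^rh^r|\alpha_k^r|\alpha_k^l-\omega_k^lh^l|\alpha_k^l|\alpha_k^r\big)+O(|d|T').$$
The bracket and $\Pi$ are always $O(|d|^2)$. If the front is compressive, then $\alpha_k^l\le0\le\alpha_k^r$. The bracket is then at most $-c_0\Pi$, which absorbs the term $C|d|\Pi$ in (3.5).

In each case, adding (3.5) and taking $\kappa$ large proves the asserted bound. So the two sums in (3.2) are at most $C\mathcal E$.

**Step 4: the wall.** Since $\beta p=z_3-z_1$ and $P$ fixes the $z_2$-plane, the wall states satisfy
$$\beta(p_V-p_U)=\alpha_3-\alpha_1+O(\varepsilon)\big(|\alpha_1|+|\alpha_3|\big).$$
Hence $|\alpha_1|\le(1+C\varepsilon)|\alpha_3|+C\mathcal E$. Because $\lambda_2=0$ and $a_1<a_3$,
$$-G_{\rm wall}\le\bar\lambda(a_1+C\kappa\varepsilon)|\alpha_1|-\bar\lambda(a_3-C\kappa\varepsilon)|\alpha_3|\le C\mathcal E.$$

**Step 5: the gap.** The constants in this step are also independent of $a_2$ and $M$. Let $s_1,s_2$ be the speeds of the leading shocks, and let $\Theta$ be the total strength of the weak fronts in the gap.

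By Lemma 2(a), downstream 1-fronts have speed below $s_1-c_0$, and all other weak fronts have speed above $s_1+c_0$. Therefore $G(X_1-)\ge c_0a_2|\alpha(X_1-)|$, and
$$\frac d{dx}\int_{X_1}^{X_2}\omega=\sum_{\rm gap}[\omega]\,(s_1-s)+\omega(X_2-)(s_2-s_1)\le-c_0\kappa\Theta+2|s_2-s_1|.$$

Put $Z=|\alpha(X_1-)|+\Theta+\mathcal E$, and write $\alpha=\alpha(X_2+)$. The upstream states of the two shocks differ by $O(Z)$. Their downstream states differ by $\alpha+O(\varepsilon|\alpha|+Z)$. Their speeds are within $C\mathcal E$ of the exact shock speeds. So Lemma 2(b) gives
$$|\alpha_3|\le(K+C\varepsilon)|\alpha_1|+CZ,\qquad|\alpha_2|+|s_2-s_1|\le C\big(|\alpha_1|+Z\big).$$
Also,
$$G(X_2+)\le\bar\lambda(1+m)|\alpha_3|-a_1\bar\lambda(1-m)|\alpha_1|+Ca_2|\alpha_2|+C\kappa\varepsilon|\alpha|.$$
Hence the term in braces in (3.2) is at most
$$\Big(\bar\lambda\big(K(1+m)-a_1(1-m)\big)+Ca_2+C\kappa\varepsilon\Big)|\alpha_1|+CZ-c_0a_2\big(M|\alpha(X_1-)|+\kappa\Theta\big).$$
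By (2.10), the coefficient of $|\alpha_1|$ is negative when $a_2$ and $\kappa\varepsilon$ are small. For $M$ and $\kappa$ large, the remaining terms are at most $C\mathcal E$. ∎

## 4. Front tracking with delayed waves

**Proposition 4.** *For every datum of sufficiently small size $\varepsilon$ and every $\delta>0$, there is a $C\varepsilon$-approximation with*
$$\|U(0)-U_0\|_{L^1}\le\delta,\qquad\int_0^xE\le C\delta(1+x)\quad\text{for all }x\ge0.$$

*Proof.* **The scheme.** Take $p_b$ right-continuous. The leading shock moves at its exact speed. There are two kinds of weak front.

* A *moving front* has family $k=1$ or $3$. It is an exact jump $z^r=H_k(\sigma)z^l$ with its exact speed. Its *parameter* $\sigma$ may have either sign.
* A *standing front* has family 2, speed zero and an arbitrary jump $d$, which is its parameter. Its *defect* is $|d_1|+|d_3|$. Its residual is at most $C$ times its defect.

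The *wall defect* is $|e|$, where $e=\beta(p_{\rm wall}-p_b(x))$. A *$k$-fan of parameter $\sigma$* consists of $n=\lceil|\sigma|/\delta\rceil$ consecutive $k$-fronts of parameter $\sigma/n$. Fronts with zero jump are always omitted.

To start, approximate $U_0$ within $\delta$ by a step function of size $O(\varepsilon)$ that equals $U_-$ near $-\infty$. At the initial shock position, which may be $\psi=0$, insert the leading shock with the given upstream state and with downstream pressure $p_+$. Declare every remaining jump a standing front.

Two adjacent fronts *collide* when they have the same position and the left one has the greater speed. Apply the following rules, one event at a time.

1. *Two weak fronts collide.* Keep the outer states. Attach to the left state a 1-front whose parameter is the sum of the incoming 1-parameters. Attach to the right state a 3-front whose parameter is the sum of the incoming 3-parameters. Join them by a standing front.

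2. *A weak front and the leading shock collide.* Keep the outer states $z^l,z^r$. Take the shock with upstream state $z^l$ and downstream coordinate $z_1=z_1^r$. Join its downstream state to $z^r$ by a standing front.

3. *The last front is a 3-front and reaches the wall.* Delete it. Its left state becomes the wall state.

At $x=\delta,2\delta,\dots$, suspend these rules and apply the next two, once to each standing front and once at the wall.

4. *Release at a standing front with jump $d$.* Attach a 1-fan of parameter $d_1$ to its left state and a 3-fan of parameter $d_3$ to its right state. Join them by a standing front.

5. *Release at the wall.* Append a 1-fan of parameter $e$.

**The Glimm estimate.** We use a functional of Glimm's type [8]. Give downstream fronts of families $1,2,3$ the respective weighted strengths
$$a_1|d|,\qquad |d_1|+a_2|d_2|+|d_3|,\qquad a_3|d|,$$
and give upstream fronts $M$ times these values. Let
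$$L=\sum(\text{weighted strengths})+a_0|e|+\beta\,\mathrm{TV}\big(p_b;[x,\infty)\big),\qquad Q=\sum|d||d'|.$$
The last sum runs over the pairs of weak fronts in which the family of the left front is at least that of the right front. Initially $L=O(\varepsilon)$ and $Q=O(\varepsilon^2)$. Between events, $Q$ is constant, and $L$ does not increase because $a_0<1$.

All states are within $CL$ of the background. Upstream this is clear. Since $p_b(\infty)=p_+$, every downstream pressure is $p_++O(L)$. Lemma 2(b) then controls the state behind the shock, and hence all downstream states.

Assume inductively that $L=O(\varepsilon)$. The rules are then well defined. We assign an amount $I$ to each event and estimate the changes $\Delta L$ and $\Delta Q$.

In rule 1, let $I=|d||d'|$ be the product of the incoming strengths. For each $k$, consider the outgoing $k$-jump minus the sum of the incoming $k$-jumps. This is a smooth function of the left state and the two incoming parameters, and it vanishes if either parameter does. So it is $O(I)$. The incoming pair is counted in $Q$, and no pair of outgoing fronts is. Thus
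$$\Delta L\le CI,\qquad\Delta Q\le-I+C\varepsilon I.$$

For the other rules, (2.7) and Lemma 2(b) give the following bounds.

* **Rule 2, upstream front, $I=|d|$.** The new standing jump is $O(I)$. So $\Delta L\le(C-Ma_2)I$.
* **Rule 2, downstream front, $I=|d|$.** The front has family 1. The new standing jump $d'$ has $d_1'=0$, $|d_2'|\le CI$ and $|d_3'|\le(K+O(\varepsilon))I$. So $\Delta L\le(K+Ca_2-a_1+O(\varepsilon))I$.
* **Rule 3, $I=|d|$.** The wall defect grows by at most $I$. So $\Delta L\le(a_0-a_3)I$.
* **Rule 4, $I=|d_1|+|d_3|$.** The new standing jump is $(0,d_2,0)+O(\varepsilon I)$. So $\Delta L\le(a_3-1+O(\varepsilon))I$.
* **Rule 5, $I=|e|$.** The new wall defect is $O(\varepsilon I)$. So $\Delta L\le(a_1-a_0+O(\varepsilon))I$.

The constants $C$ in this list do not depend on $a_2$ or $M$. By (2.10) and our order of choices, each case gives $\Delta L\le-c_0I$. In each case we also have $\Delta Q\le C\varepsilon I$.

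Hence, for $C_1$ large and $\varepsilon$ small, $L+C_1Q$ decreases by at least $c_0I$ at every event. This closes the induction and gives $\sum I\le C\varepsilon$. So (A1) and (A2) hold with $C\varepsilon$ in place of $\varepsilon$ and with the amounts $CI$.

**Finitely many events.** Between releases, no new moving front is created. Here we regard a merged front as continuing one of its two parents, and a standing front that meets the shock as continuing behind it. Any two fronts collide at most once, since those that survive leave in the order of their speeds. A new standing front appears only when two non-standing fronts collide. So there are finitely many fronts and events between consecutive releases, and the scheme is defined for all $x$.

**The error.** Every moving front has $\sigma\le\delta$. This holds when it is released, and its parameter changes only by merging. Two adjacent $k$-fronts with positive parameters cannot merge: if $z^m$ is their common state, then (2.5) and (2.7) give $\lambda_k(z^m,z^r)>\lambda_k(z^m,z^l)$.

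Moving fronts with $\sigma<0$ are compressive. Therefore $E\le CD+C\varepsilon\delta$, where $D(x)$ is the sum of all defects, including the wall defect.

Just before the releases at $n\delta$, $D$ equals the sum of their amounts $I$. Any earlier event changes $D$ by $O(I)$. Hence, for $(n-1)\delta<x<n\delta$,
$$D(x)\le C\sum_{\text{events in }((n-1)\delta,\,n\delta]}I+\beta\,\mathrm{TV}\big(p_b;[(n-1)\delta,n\delta]\big).$$
Integrating and summing over $n$ gives $\int_0^\infty D\le C\varepsilon\delta$. ∎

## 5. Proof of Theorem 1

Let $\mathcal D$ be the set of data that admit $\varepsilon_1$-approximations $U^n$ with $U^n(0)\to U_0$ in $L^1$ and errors $E^n\to0$ in $L^1_{\rm loc}[0,\infty)$. By Proposition 4, $\mathcal D$ contains every datum of size $\varepsilon\le\varepsilon_0$, and for these we may use $C\varepsilon$-approximations. For the other data in $\mathcal D$, read $\varepsilon_1$ for $\varepsilon$ below.

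**The limit.** By Proposition 3, $U^n$ converges in $L^1$, locally uniformly in $x$. The limit $U$ does not depend on the sequence. It inherits the variation bound and the estimate $\|U(x)-U(x')\|_{L^1}\le C|x-x'|$. In particular, it is BV for bounded $x$. Two such limits satisfy
$$\|U(x)-V(x)\|_{L^1}\le C\|U_0-V_0\|_{L^1}+C\|p_b-\tilde p_b\|_{L^1}.\tag{5.1}$$
The shock positions $X^n$ converge to some $X$, since $|X^n-X^{n'}|\le C\|U^n-U^{n'}\|_{L^1}$. The limit is within $C\varepsilon$ of $U_-$ for $\psi<X$, and of $U_+$ for $\psi>X$.

**Equations and traces.** By (A2) and Helly's theorem, a subsequence of the wall states converges to a function $U_{\rm wall}=U_++O(\varepsilon)$. It has variation $O(\varepsilon)$, and its pressure is $p_b$ almost everywhere. For a test function $\zeta$ on the closed quarter-plane,
$$\iint\big(W(U^n)\zeta_x+F(U^n)\zeta_\psi\big)+\int_{x=0}W(U^n)\zeta-\int_{\psi=0}F(U^n_{\rm wall})\zeta=-\int\sum R\,\zeta\,dx\longrightarrow0.$$
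So $U$ is a weak solution of (2.2), and the trace of $F(U)$ on the wall is $F(U_{\rm wall})$. Since $F$ contains $p$ and $-w$ as components, the traces of $p$ and $w$ are $p_b$ and $w_{\rm wall}$.

**Entropy.** By (3.1), a 1- or 3-front satisfies $z^r=H_k(\sigma)z^l+O(|R|)$ with $\sigma=d_k+O(\varepsilon|d|)$. If the front is compressive, then $\sigma<0$, and gas crossing the exact jump gains pressure. So (2.9) gives $s[S]\le C|R|$, with an extra $C|d|^3$ for noncompressive fronts.

For a 2-front, $|s[S]|\le C|R|$ by (3.1). For the leading shock, $s[S]\le0$. Thus the negative part of the measure $\partial_xS(U^n)$ has mass at most $C\int E^n$ on bounded strips.

In the limit, $S$ is nondecreasing in $x$ for almost every $\psi$. The same then holds for $a(S)$.

**Return to the physical plane.** Define
$$b(x)=b_0+\int_0^xw_{\rm wall},\qquad y(x,\psi)=b(x)-\int_\psi^0W_1(U(x,\psi'))\,d\psi'.$$
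The required bounds on $b'$ and the condition $v=b'u$ hold by construction. The first equation of (2.2) gives $y_x=w$, and $y_\psi=1/(\rho u)$. So $(x,\psi)\mapsto(x,y)$ is a bi-Lipschitz map onto $\Omega$, and it preserves BV regularity and traces. At each $x$ it inverts (2.1), with $y$ measured from the wall.

For $\tilde\zeta(x,\psi)=\zeta(x,y(x,\psi))$ and any bounded functions $f,g$, the chain rule gives
$$(f\tilde\zeta_x+g\tilde\zeta_\psi)\,d\psi\,dx=\big(\rho uf\,\zeta_x+(\rho vf+g)\,\zeta_y\big)\,dy\,dx.$$
Taking $(f,g)=(1,0)$, and $(f,g)=(W_i,F_i)$ for $i=2,3,4$, gives (1.1). Taking $(f,g)=(a(S),0)$ gives the entropy inequality up to the wall.

**The shock.** The curve $\chi(x)=y(x,X(x))$ is the limit of
$$\chi^n(x)=b_0+\int_0^xw^n_{\rm wall}-\int_{X^n}^0W_1(U^n)\,d\psi.$$
Summing the first components of the residuals gives $(\chi^n)'=w+sW_1+O(E^n)$. Here $w$ and $W_1$ are evaluated behind the leading shock, and $s$ is its exact speed.

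The main term is the physical slope of that shock, a smooth function of its two states. By (A1) and (A2), it is $s_0+O(\varepsilon)$ and has variation $O(\varepsilon)$. Helly's theorem gives the same bounds for $\chi'$. This proves (i).

**The semigroup.** The restriction of an $\varepsilon_1$-approximation to $[x_2,\infty)$, translated back, is again an $\varepsilon_1$-approximation. Hence $\mathcal D$ is invariant, and uniqueness of the limit gives the semigroup law.

Finally, let $\psi\to-\infty$ in the identity $y(x,\psi)-y(0,\psi)=\int_0^xw(t,\psi)\,dt$. We obtain
$$b(x)=b_0+x\,\frac{v_-}{u_-}+\int_{-\infty}^0\big(W_1(U(x,\psi))-W_1(U_0(\psi))\big)\,d\psi.\tag{5.2}$$
So (5.1) also controls the distance between two wedges, uniformly in $x$. With Lemma 1, this gives Lipschitz dependence on the datum in the norm $\|\cdot\|_Y$.

Lipschitz dependence on $x$ follows from that of $U$ and $b$, from Lemma 1, and from
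$$\|p_b(x+\cdot)-p_b(x'+\cdot)\|_{L^1}\le|x-x'|\,\mathrm{TV}\,p_b.$$
This proves (ii). ∎

## 6. Proof of Theorem 2

**The Euler flow.** Delete the leading shock from §§3–5. The first state is now $\bar U$, every state counts as downstream, and $0<a_1<a_0<a_3<1$ are arbitrary. Step 5 and rule 2 disappear. This yields $(b_E,U_E)$, together with Proposition 3 and (5.2).

**The potential flow.** On $\mathcal P$, with coordinates $(z_1,z_3)$, consider (2.2) with
$$W^P=\Big(\frac1{\rho u},\ \frac v{\rho u}\Big),\qquad F^P=\Big(-w,\ -\frac{q^2}u\Big).$$
By the chain rule of §5, the second equation becomes $v_x-u_y=0$. The flux $F^P$ determines $\theta$ and $q$, and hence $p$. The matrix $DW^P$ is invertible, because $dW^P=0$ forces $dv=0$ and $(1-u^2/c^2)\,du=0$.

The Euler eigenvectors (2.4) span the tangent plane of $\mathcal P$. Along each of them, $dF^P=\lambda_k\,dW^P$. Indeed, the first component is shared with the Euler system, and the second reduces to $du+\tan(\theta\mp\mu)\,dv=0$. So on $\mathcal P$ there is one $2\times2$ matrix function $\Lambda$ such that
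$$DF^P=DW^P\Lambda,\qquad DF=DW\Lambda.\tag{6.1}$$
In particular, the potential system has the same $\lambda_1,\lambda_3$ and satisfies (2.5).

Thus the same construction applies with the components $z_2$ and $\alpha_2$ omitted; standing fronts are kept. It gives $(b_P,U_P)$, which again satisfies (5.2).

This limit also satisfies the entropy inequality for any fixed smooth entropy with positive definite Hessian, once $\varepsilon$ is small. In the entropy argument, replace (2.9) by Lax's theorem [10]: across weak Rankine–Hugoniot jumps of a genuinely nonlinear family, the production of such an entropy is $O(|\sigma|^3)$, and it has the admissible sign for compressive jumps.

**Comparison.** Consider a front of a potential approximation, with jump $d$, speed $s$ and residual $R^P$. Let $R$ be its Euler residual. By (6.1) and the midpoint rule,
$$R^P=DW^P(\Lambda-s)d+O(|d|^3),\qquad R=DW(\Lambda-s)d+O(|d|^3),$$
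where the matrices are evaluated at the midpoint of the jump. Since $DW^P$ is invertible,
$$|R|\le C|R^P|+C|d|^3.$$

A potential $C\varepsilon$-approximation with error $E^P$ is therefore also an Euler $C\varepsilon$-approximation, with error at most $CE^P+C\varepsilon^3$. Apply Proposition 3 and pass to the limit:
$$\|U_E(x)-U_P(x)\|_{L^1(d\psi)}\le C\varepsilon^3x.$$
Formula (5.2) and Lemma 1 complete the proof. ∎

**Remark (classical front tracking gives the same solutions).** Proposition 3 remains true if we allow a fourth family of fronts, of bounded speed and uniformly faster than the third. The proof is unchanged, because in Step 3 every index $i$ then differs from $k$.

Take a classical front-tracking approximation in the physical plane, with its nonphysical fronts as this fourth family. Transform it by (2.1) at each $x$. Let $r$ be the sum of the sizes of its physical Rankine–Hugoniot residuals. By mass balance, a front of slope $y'$ acquires the speed $\rho(uy'-v)+O(r)$, evaluated on either side. So (2.3) gives $\sum|R|\le Cr$. For potential flow, use $sW^P-F^P=(y',\,u+vy')$ instead.

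Conditions (A1) and (A2) are the usual Glimm bounds. Hence classical approximations with these bounds and vanishing errors converge to the solutions constructed here. In particular, our solutions are those of [5].
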